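\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1}.}
\newcommand{\KP}{{\sf KP}}
\newcommand{\TN}{{\sf T}_N}
\newcommand{\SN}{{\sf S}_N}
\newcommand{\Fam}{{\rm Fam}}
\newcommand{\all}{{\sf all}}
\newcommand{\diag}{{\sf diag}}
\newcommand{\sub}{{\sf sub}}
\newcommand{\sm}{{\sf small}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\rfl}{{\rm rfl}}
\newcommand{\Ax}{{\rm Ax}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\val}[1]{[\![#1]\!]}

\title{A constructive consistency proof for first-order reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

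\begin{document}
\maketitle

\begin{abstract}
For every $N$ we give a constructive consistency proof of the set theory $\KP\Pi_N$ of $\Pi_N$-reflection.
It is carried out in explicit mathematics with intuitionistic logic, extended by universes that are generated by closure rules of the kind used for Mahlo universes.
The strength of these universes is determined exactly. No ordinal notations are used.
\end{abstract}

\section{Introduction}

An ordinal $\alpha$ is \emph{$\Pi_n$-reflecting on} a class $X$ of ordinals if every $\Pi_n$-sentence with parameters that is true in $L_\alpha$ is true in some $L_\beta$, $\beta\in X\cap\alpha$, containing the parameters. We omit $X$ when it is the class of all ordinals.
$\KP\omega$ is Kripke--Platek set theory with Infinity and full Foundation. $\KP\Pi_N$ adds, for $\Pi_N$-formulas $\varphi$, the schema
\[
\varphi(\vec b)\to\exists z\,(z\mbox{ is transitive}\land \vec b\in z\land\varphi^z(\vec b)).
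\]

A consistency proof in Gentzen's sense has two parts. The first reduces the theory to induction along an ordering, and the second justifies this induction by constructive means.
For first-order reflection the first part is well understood, by work of Rathjen \cite{Rathjen94}, Pohlers and Stegert \cite{PS}, and Arai \cite{Arai}, whose paper is our starting point. Arai \cite{AraiColl} has since carried it as far as second-order arithmetic.
But his well-foundedness proofs are given in classical theories as strong as the ones analysed.

The second part has advanced much more slowly.
Setzer \cite{Setzer00} added a Mahlo universe to Martin-L\"of type theory and gave a well-ordering proof that covers recursively Mahlo universes of sets. Tupailo \cite{Tupailo03} obtained a lower bound for the Mahlo axiom in Feferman's explicit mathematics.
Beyond this level, Setzer \cite{Setzer04} proposed a $\Pi_3$-reflecting universe whose subuniverses carry Mahlo degrees. J\"ager and Strahm \cite{JS} gave upper bounds for higher reflection axioms in explicit mathematics, and Rathjen \cite{Rathjen98} related a form of weak compactness in constructive set theory to $\Pi_3$-reflection.
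As far as we know, no lower bound at the level of $\Pi_3$-reflection has been proved for universes generated by closure rules, and none at higher levels for any constructive theory of universes.
There are far stronger intuitionistic theories, with impredicative comprehension or with fixed points of arbitrary monotone operations, cf.\,\cite{Tupailo04}. Their strength comes from the negative translation, and they do not answer the question of the constructive Hilbert program \cite{Rathjen05}.

In this paper we carry out the second part for every $N$.
We define an intuitionistic theory $\TN$ in which universes have \emph{degrees}. Degrees are built from conjunctions and operators $\dm1,\ldots,\dm N$. The degree $\dm jD$ is meant to say that a universe is $\Pi_j$-reflecting on the universes of degree $D$. However, no axiom of $\TN$ reflects formulas. Instead there are two rules.
\begin{itemize}
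\item A universe of degree $\dm1D$ has arbitrarily large subuniverses of degree $D$.
\item A universe which has the degree $\dm{j+1}D$, and also a degree $E$ of level at most $j$, has the degree $\dm j(D\sqcap E)$, where $\sqcap$ is conjunction.
\end{itemize}
Let us look at the lowest cases. A universe of degree $\dm2\top$ is a Mahlo universe.
If $v$ has degree $\dm3\top$, then the second rule can be iterated along any well-founded tree branching over $v$. This produces Mahlo degrees like Setzer's, from whom we take the idea of degrees.
For $N=4$ the subuniverses receive degrees $\dm3E$, so that each of them generates new Mahlo degrees from its own trees. This corresponds to the classes $Mh_2(\Lambda^\xi a)$ of \cite{Arai}.

\begin{theorem}\label{th:con}
$\TN$ proves that every $\Pi^0_2$-theorem of $\KP\Pi_N$ is true. In particular it proves the consistency of $\KP\Pi_N$.
\end{theorem}

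The strength of $\TN$ can be given exactly. Let $\SN^n$ be $\KP\Pi_N$ plus the axiom that there are at least $n$ ordinals which are $\Pi_N$-reflecting, and let $\SN=\bigcup_n\SN^n$.

\begin{theorem}\label{th:exact}
$\TN$ and $\SN$ prove the same $\Pi^0_2$-sentences. A primitive recursive relation is provably an accessible linear ordering in $\TN$ iff it is provably a well-ordering in $\SN$.
\end{theorem}

With Theorem 1.2 of \cite{Arai}, this gives a constructive accessibility proof for each segment $\{\alpha\in OT:\alpha<\psi_\Omega(\omega_n(\mathbb K+1))\}$ of the notation system defined there.

\begin{theorem}\label{th:all}
$\KP\Pi_{N+1}$ proves the consistency of $\TN$. A $\Pi^0_2$-sentence is provable in $\KP\omega$ with full first-order reflection iff it is provable in some $\TN$.
\end{theorem}

Our lowering of reflection rules is modelled on Lemma 5.1 of \cite{Arai}, and is related to the reduction property of \cite{Bek} and to \cite{consv}.
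The collapsing argument of \cite{Arai} cannot be transplanted, because it removes reflecting ordinals from the top down, and constructive universes are not linearly ordered.
We therefore turn the rules that belong to a subuniverse into a single infinitary \emph{hypothesis}. The subuniverse is chosen only when all the formulas it must contain are known, and the hypothesis is discharged at once.
That this process terminates is shown by a computability argument in the manner of Tait \cite{Tait67}. No induction on universes is assumed.
Reductions without ordinal notations were given for $\KP$ by Avigad \cite{Avigad}, and at the level of ${\sf T}_0$ by Sato \cite{Sato}, using other methods.

We do not reach the stable ordinals, where Rathjen \cite{Rathjen05} places the limit of theories of this kind. Nor do we give a version of $\TN$ in type theory with Tarski-style universes.

Section \ref{sec:univ} defines $\TN$, and section \ref{sec:model} gives a model of it. Infinitary derivations with reflection rules are set up inside $\TN$ in section \ref{sec:der}. These rules are eliminated in section \ref{sec:elim}, where the theorems are concluded.
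We fix $N\geq3$. The induction hypothesis is abbreviated IH, and the main and subsidiary ones MIH and SIH.

\section{Universes for $\Pi_N$-reflection}\label{sec:univ}

\subsection{Explicit mathematics}

Our base is Feferman's theory ${\sf T}_0$ \cite{Fef} with intuitionistic logic, formulated with names as in \cite{JKS}. We take strictly positive inductive definitions in place of accessible parts.

The objects form a partial combinatory algebra with pairing, natural numbers and definition by numerical cases. Thus $\lambda$-abstraction and the recursion theorem are available. An atomic formula holds only if its terms are defined. Induction on the natural numbers is assumed for all formulas.

Some objects are \emph{names}. A name $a$ stands for a class, and $y\in a$ says that $y$ belongs to this class.
A formula is \emph{elementary in $\vec a$} if it does not contain the predicate `is a name', and $\in$ occurs in it only in the form $t\in a_i$.
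A \emph{family} is a pair $(a,f)$ such that $a$ is a name and $fy$ is a name for each $y\in a$. For a class $v$ of names, $\Fam(v)$ consists of the families with $a\in v$ and $fy\in v$ for all $y\in a$.

Names are produced by the following \emph{generators}, where $\vec a$ are names and $\vec x$ arbitrary objects.
\begin{enumerate}
\item For $\varphi$ elementary in $\vec a$, ${\sf c}_\varphi(\vec x,\vec a)$ is a name of $\{y:\varphi(y,\vec x,\vec a)\}$.
\item For a family $(a,f)$, the \emph{join} ${\sf j}(a,f)$ is a name of $\{(y,y'):y\in a,\ y'\in fy\}$.
\item Let $\varphi(y,\vec x,\vec a,X)$ be elementary in $\vec a,X$, with no occurrence of $X$ in the antecedent of an implication or under a negation. Then ${\sf i}_\varphi(\vec x,\vec a)$ is a name of a class closed under $\varphi$, for which induction holds for all formulas.
\end{enumerate}
We fix names of the empty class $\emptyset$ and of $\{0,1\}$, given by the first generator.

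\subsection{Degrees}

Let $\all(a,p)$, $\diag(p)$ and $\dm jD$ $(1\le j\le N)$ be tuples with distinct numerical tags. Put $\top=\all(\emptyset,\lambda y.y)$, and $D\sqcap E=\all(\{0,1\},p)$ with $p0=D$ and $p1=E$.

We add constants $\sub$ and $K_0,K_1,\ldots$, and generators ${\sf d}_1,\ldots,{\sf d}_N$ which map names to names.
For a name $v$ we write $v\Vdash_kD$ for $D\in{\sf d}_k(v)$. This is read `$v$ has the degree $D$, of level at most $k$'. We write $\Vdash$ for $\Vdash_N$. A \emph{universe} is a name $v$ with $v\Vdash\top$.

\begin{definition}\label{df:T}
{\rm
$\TN$ is the base theory with the following axioms. In (U2)--(R2), $v$ is a universe.
\begin{description}
\item[(U1)] $v\Vdash_kD$ implies $v\Vdash D$ and $v\Vdash\top$.
\item[(U2)] The elements of $v$ are names. If $a,\vec a\in v$ and $z\in\Fam(v)$, then ${\sf c}_\varphi(\vec x,\vec a)$, ${\sf i}_\varphi(\vec x,\vec a)$, ${\sf d}_k(a)$ and ${\sf j}(z)$ are in $v$.
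\item[(U3)] If $w\in v$ is a universe, then $w\subset v$.
\item[(D1)] $v\Vdash_k\all(a,p)$ iff $a\in v$ and $v\Vdash_kpy$ for all $y\in a$.
\item[(D2)] $v\Vdash_k\diag(p)$ iff $v\Vdash_kpz$ for all $z\in\Fam(v)$.
\item[(D3)] $v\Vdash_k\dm jD$ iff $j\le k$ and $v\Vdash\dm jD$.
\item[(R1)] If $v\Vdash\dm1D$ and $z\in\Fam(v)$, then $w=\sub(D,z)$ satisfies $w\in v$, $w\Vdash D$ and $z\in\Fam(w)$.
\item[(R2)] If $v\Vdash\dm{j+1}D$ and $v\Vdash_jE$, then $v\Vdash_j\dm j(D\sqcap E)$ \ $(1\le j<N)$.
\item[(K)] $K_n\Vdash\dm N\top$ and $K_n\in K_{n+1}$ \ $(n=0,1,\ldots)$.
\end{description}
}
\end{definition}

Read as rules, these axioms have premises in which $\Vdash$ occurs only strictly positively. The universe $v$ occurs negatively in one place, the quantifier over $\Fam(v)$ in (D2). The rule for a Mahlo universe has a premise of just this form. Whether such rules are evident is a philosophical question that arises already there, and we do not enter into it.

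For $z=(a,f)$ let ${\sf in}(z)=\all(a,\lambda y.\all(fy,\lambda x.\top))$. By (D1), a universe $v$ satisfies $v\Vdash_k{\sf in}(z)$ iff $z\in\Fam(v)$.

\begin{proposition}
Let $v\Vdash\dm2\top$, and let $h$ map $\Fam(v)$ to $\Fam(v)$. Then there is a universe $w\in v$ such that $h$ maps $\Fam(w)$ to $\Fam(w)$.
\end{proposition}
\bprf
We have $v\Vdash_1E$ for $E=\diag(\lambda z.{\sf in}(hz))$. Apply (R2) and then (R1).
\eprf

\begin{definition}\label{df:path}
{\rm
Let $v$ be a class of names. A \emph{path} through $D$ at $v$ is a finite sequence $(y_0,\ldots,y_{n-1})$ for which there are $D=D_0,\ldots,D_n$ with $D_{i+1}=p_iy_i$, where for each $i<n$ either
\[
D_i=\all(a,p_i),\ a\in v,\ y_i\in a,\qquad\mbox{or}\qquad D_i=\diag(p_i),\ y_i\in\Fam(v).
\]
$D_n$ is the \emph{endpoint} of the path. A \emph{claim} of $D$ at $v$ is a path with an endpoint of the form $\dm jE$. We refer to a claim by its endpoint.
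}
\end{definition}

If $v\Vdash_kD$, then each claim $\dm jE$ of $D$ at $v$ satisfies $j\le k$ and $v\Vdash\dm jE$, by induction on the length of the path. If $w\subset v$, claims at $w$ are claims at $v$. For a universe $v$, the class of claims of $D$ at $v$ is elementary in $v$ and its join ${\sf j}(v,\lambda a.a)$. So it has a name which lies in every universe that contains $v$.

\section{A recursive model}\label{sec:model}

In this section we reason classically in $\KP\omega$. The following facts are standard, cf.\,\cite{RA}.

\begin{proposition}\label{prp:RA}
\begin{enumerate}
\item\label{prp:RA1} A $\Pi_N$-reflecting ordinal is recursively inaccessible, and is $\Pi_N$-reflecting on the recursively inaccessible ordinals.
\item\label{prp:RA2} There is a $\Pi_{N+1}$-theorem $\tau$ of $\KP\Pi_N$ for which $\KP\omega$ proves the following. The ordinals of a transitive model $z$ of $\tau$ form a $\Pi_N$-reflecting ordinal $o(z)$, and $o(z)<o(z')$ for any two such models with $z\in z'$.
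\end{enumerate}
\end{proposition}
Here $\tau$ is the conjunction of a $\Pi_3$-sentence expressing admissibility and of reflection in $L$ for a universal $\Pi_N$-formula.

\begin{lemma}\label{lem:model}
For each $\Pi_N$-reflecting ordinal $\theta$ there is a set model of all axioms of $\TN$ other than {\rm(K)}. Its natural numbers are standard, and its inductively defined classes are least fixed points. If there are $n+1$ ordinals below $\theta$ which are $\Pi_N$-reflecting, it satisfies {\rm(K)} for $K_0,\ldots,K_n$.
\end{lemma}
\bprf
The objects are the natural numbers with Kleene application. The generators and $\sub$ form tagged tuples.
By recursion on $\alpha\le\theta$ we define a set $R_\alpha$ of names, together with their extensions, and relations $\alpha\Vdash_kD$.

Let $R_0=\emptyset$, and take unions at limits.
Let $\alpha\Vdash_kD$ hold iff $\alpha$ is recursively inaccessible and the endpoint of every path through $D$ at $R_\alpha$ is of one of the following kinds:
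\begin{itemize}
\item $\all(a,p)$, where $a\in R_\alpha$ and $py$ is defined for all $y\in a$;
\item $\diag(p)$, where $pz$ is defined for all $z\in\Fam(R_\alpha)$;
\item $\dm jE$, where $j\le k$ and $\alpha$ is $\Pi_j$-reflecting on $X_E=\{\beta:\beta\Vdash_NE\}$.
\end{itemize}
To obtain $R_{\alpha+1}$, add the following names to $R_\alpha$, unless they are already there. They are said to be introduced at $\alpha$.
\begin{itemize}
\item ${\sf c}_\varphi(\vec x,\vec a)$ for $\vec a\in R_\alpha$, and ${\sf j}(z)$ for $z\in\Fam(R_\alpha)$, with the prescribed extensions.
\item ${\sf i}_\varphi(\vec x,\vec a)$, if $\vec a\in R_\beta$ for some $\beta<\gamma<\alpha$ with $\gamma>\omega$ admissible. Its extension is the least fixed point, which is $\Sigma_1$ over $L_\gamma$ by Gandy's theorem \cite{Barwise}.
\item ${\sf d}_k(a)$ for $a\in R_\alpha$. Its extension is $\{D:\beta\Vdash_kD\}$ if $a$ is a $\sub$-name introduced at $\beta$, and is empty otherwise.
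\item $\sub(D,z)$, if $\alpha\Vdash_ND$ and $z\in\Fam(R_\alpha)$. Its extension is $R_\alpha$.
\end{itemize}
This is a $\Sigma$-recursion, so its part below an admissible $\alpha>\omega$ is uniformly $\Delta_1$ over $L_\alpha$. By $\Sigma$-Collection, each $z\in\Fam(R_\alpha)$ is then in $\Fam(R_\beta)$ for some $\beta<\alpha$. Hence $R_\alpha$ is closed under all generators when $\alpha$ is recursively inaccessible.

The names of the model are the elements of $R_\theta$. Its universes are the $\sub$-names. The base axioms, (U1)--(U3) and (D1)--(D3) are now immediate.

For (R1), let $\alpha\Vdash_N\dm1D$ and $z\in\Fam(R_\alpha)$. The class $X_D$ is unbounded in $\alpha$. So there is a least $\beta\in X_D$ with $z\in\Fam(R_\beta)$, it is below $\alpha$, and $\sub(D,z)$ is introduced at $\beta$.

For (R2), we note that $\alpha\Vdash_jE$ is expressed by a $\Pi_{j+1}$-sentence over $L_\alpha$, uniformly for recursively inaccessible $\alpha$. Indeed, being a path with a given endpoint is $\Sigma_1$. The first two conditions on endpoints are $\Pi_2$. The third, for an endpoint $\dm iE'$ with $i\le j$, is $\Pi_{i+1}$ by the use of a universal $\Pi_i$-formula.
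So if $\alpha$ is $\Pi_{j+1}$-reflecting on $X_D$ and $\alpha\Vdash_jE$, then $\alpha$ is $\Pi_{j+1}$-reflecting on $X_D\cap X_E=X_{D\sqcap E}$. This gives $\alpha\Vdash_j\dm j(D\sqcap E)$.

Finally let $K_n=\sub(\dm N\top,z_n)$, where $z_0=(\emptyset,\lambda y.\emptyset)$ and $z_{n+1}=(K_n,\lambda y.\emptyset)$. By Proposition \ref{prp:RA}.\ref{prp:RA1} every $\Pi_N$-reflecting ordinal $\alpha$ satisfies $\alpha\Vdash_N\dm N\top$. Hence $K_n$ is introduced no later than at the $(n+1)$-st of them.
\eprf

\section{Infinitary derivations}\label{sec:der}

From now on we argue in $\TN$. Fix $n$ and put $U=K_{n+1}$. The letters $u,v,w$ denote universes that are elements of $U$.

Since $\TN$ has no choice axiom, existence is always meant in the explicit sense. Derivations are objects. A statement `for each $x$ there is a $y$' includes an operation which produces $y$ from $x$, and an assumption of this kind comes with its operation. We call these data \emph{witnesses}. Membership in a class needs no witness.
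In each proof below the required operation is defined by the recursion theorem, following the cases of the proof, and is shown to be correct by the induction indicated. Cases are distinguished only on natural numbers, such as signs, tags, levels and positions in lists.

\subsection{Trees}

For a class $b$ of names, let $T(b)$ be the least class containing $(s,a,f,g)$ whenever $s\in\{0,1\}$, $a\in b$, and $fy,gy\in T(b)$ for all $y\in a$. Its elements are \emph{trees}. They will serve both as formulas and, as in \cite{Aczel}, as sets.
$T(b)$ is monotone in $b$. It has a name in $v$ when $b\in v$ and $b\subset v$.
For a family $z=(a,f)$ put $T(z)=T(\{fy:y\in a\})$. If $z\in\Fam(v)$, then $T(z)\in v$ and $T(z)\subset T(v)$.

Define a family $\supp(x)$ by recursion on trees. For $x=(s,a,f,g)$ it is the disjoint sum of the one-element family with value $a$ and of the families $\supp(fy)$, $\supp(gy)$ for $y\in a$. For a finite list $\vec x$ take the sum of the supports.
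By induction on trees and closure under joins, $\vec x\in T(v)$ implies $\supp(\vec x)\in\Fam(v)$, and $\vec x\in T(U)$ implies $\vec x\in T(\supp(\vec x))$.

We use three derived forms of degrees. In the second, $\vec x$ has a fixed length $l$.
\begin{align*}
\sm(\vec x)&={\sf in}(\supp(\vec x)),\\
\triangle_{\vec x}P_{\vec x}&=\diag(\lambda z.\all(T(z)^l,\lambda\vec x.P_{\vec x})),\\
\triangle_{w\Vdash E}P_w&=\diag(\lambda(a,f).\all(\{fy:y\in a,\ fy\Vdash E\},\lambda w.P_w)).
\end{align*}
The next proposition follows from (U2), (D1) and (D2).

\begin{proposition}\label{prp:derived}
\begin{enumerate}
\item For $\vec x\in T(U)$, $v\Vdash_k\sm(\vec x)$ iff $\vec x\in T(v)$. This degree has no claims.
\item $v\Vdash_k\triangle_{\vec x}P_{\vec x}$ iff $v\Vdash_kP_{\vec x}$ for all $\vec x\in T(v)$.
\item $v\Vdash_k\triangle_{w\Vdash E}P_w$ iff $v\Vdash_kP_w$ for all $w\in v$ with $w\Vdash E$.
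\end{enumerate}
In the last two cases the claims at $v$ are, up to a prefix of the path, the claims at $v$ of the degrees $P_{\vec x}$ or $P_w$ listed.
\end{proposition}

\subsection{Derivations}

A \emph{formula} is a tree in $T(U)$. Negation changes the sign $s$.
The formula $(0,a,f,g)$ is a \emph{conjunction} with components $fy$, and $(1,a,f,g)$ is a \emph{disjunction} with components $\lnot fy$, for $y\in a$. We write $A_y$ for the $y$-th component of $A$. Put
\[
\textstyle\bigwedge_{y\in a}B_y=(0,a,\lambda y.B_y,\lambda y.B_y),\qquad \bigvee_{y\in a}B_y=\lnot\bigwedge_{y\in a}\lnot B_y .
\]
Finite connectives are special cases. The empty conjunction is ${\sf t}$, and ${\sf f}=\lnot{\sf t}$.

A \emph{sequent} is a finite list of formulas, read disjunctively. A \emph{rule} $r$ is given by an index class $I\in U$ and sequents $\Delta_i$ $(i\in I)$.

\begin{definition}
{\rm
Let $\R$ be a class of rules. The $\R$-derivations of a sequent $\Gamma$ are generated as follows.
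\begin{description}
\item[$(\bigwedge)$] A position in $\Gamma$ holding a conjunction $A$, with derivations of $\Gamma,A_y$ for all components $A_y$.
\item[$(\bigvee)$] A position in $\Gamma$ holding a disjunction $A$, with the index $y$ of a component and a derivation of $\Gamma,A_y$.
\item[$(r)$] A rule $r\in\R$, with derivations of $\Gamma,\Delta_i$ for all $i\in I$.
\end{description}
We write $\R\vdash\Gamma$ if such a derivation is given, and $\vdash\Gamma$ when $\R$ is empty.
The \emph{axiom} of the rule $r$ is $\Ax(r)=\bigvee_{i\in I}\bigwedge_{A\in\Delta_i}\lnot A$.
}
\end{definition}

There is no cut rule. The first four parts of the next lemma are the usual facts about infinitary logic, cf.\,\cite{Tait68}. The additional rules do not disturb them, since they have no principal formula.

\begin{lemma}\label{lem:logic}
\begin{enumerate}
\item {\rm(Weakening)} If $\R\vdash\Gamma$ and each member of $\Gamma$ occurs in $\Gamma'$, then $\R\vdash\Gamma'$.
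\item {\rm(Tautology)} $\vdash A,\lnot A$.
\item {\rm(Inversion)} If $\R\vdash\Gamma,A$ for a conjunction $A$, then $\R\vdash\Gamma,A_y$ for each component.
\item {\rm(Cut)} If $\R\vdash\Gamma,A$ and $\R\vdash\Gamma,\lnot A$, then $\R\vdash\Gamma$.
\item\label{lem:logic5} If the components of a conjunction $H$ are the formulas $\Ax(r)$, $r\in\R$, then $\R\vdash\Gamma$ iff $\vdash\Gamma,\lnot H$.
\end{enumerate}
\end{lemma}
\bprf
Weakening and Inversion are shown by induction on the derivation, and Tautology by induction on $A$.

For Cut let $A$ be a conjunction. Use main induction on $A$ and subsidiary induction on the derivation of $\Gamma,\lnot A$. If the displayed $\lnot A$ is not principal in the last inference, apply SIH to the premises. Otherwise the premise is $\Gamma,\lnot A,\lnot A_y$. Then SIH gives $\Gamma,\lnot A_y$, Inversion gives $\Gamma,A_y$, and MIH gives $\Gamma$.

For the last part, an application of $r$ and Tautology give $\R\vdash\Ax(r)$. So $\R\vdash H$, and one direction follows by Cut. The other is by induction on the derivation. At an inference $(r)$, from $\vdash\Gamma,\lnot H,\Delta_i$ for all $i$ we infer $\vdash\Gamma,\lnot H,\lnot\Ax(r)$, and then apply $(\bigvee)$ to $\lnot H$.
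\eprf

\subsection{Classes of sentences}

A tree $x=(s,a,f,g)$ is also read as the set which has the element $gy$ under the condition $fy$. For $x'=(s',a',f',g')$ define by recursion
\begin{align*}
\val{x\in x'}&=\textstyle\bigvee_{y\in a'}(f'y\land\val{x=g'y}),\\
\val{x=x'}&=\textstyle\bigwedge_{y\in a}(fy\to\val{gy\in x'})\land\bigwedge_{y\in a'}(f'y\to\val{g'y\in x}),\\
\val{\forall t\in x\,\psi(t)}&=\textstyle\bigwedge_{y\in a}(fy\to\val{\psi(gy)}).
\end{align*}
This assigns a formula $\val\psi\in T(v)$ to each $\Delta_0$-formula $\psi$ of set theory with parameters in $T(v)$.
For arbitrary $\psi$ we define $\psi^v$ by interpreting a block of unbounded quantifiers as a conjunction or disjunction over tuples from $T(v)$. Then $\psi^v\in T(U)$, and $\psi^v\in T(u)$ whenever $v\in u$.

\begin{lemma}\label{lem:bv}
\begin{enumerate}
\item A proof of $\psi(\vec x)$ in classical logic from Extensionality, Foundation, Pairing, Union, Infinity and $\Delta_0$-Separation yields $\vdash\psi(\vec b)^v$ for all $\vec b\in T(v)$.
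\item Let $w\in v$ and $V_w=(0,T(w),\lambda x.{\sf t},\lambda x.x)$. Then $V_w\in T(v)$. It is derivable that $V_w$ is transitive, that it contains each $b\in T(w)$, and that $\psi^w$ is equivalent to $\val{\psi^{V_w}}$ for $\psi$ with parameters in $T(w)$.
\end{enumerate}
\end{lemma}
\bprf
By Lemma \ref{lem:logic}, formulas ordered by derivable implication obey the laws of a Boolean algebra with meets and joins over all classes in $U$. The usual verification for Boolean-valued models \cite[Chapter 1]{Bell} therefore applies, and for these axioms it is explicit.
The equality axioms and each instance of Foundation are derived by induction on trees. Extensionality holds by the definition of $\val{x=x'}$.
A pair is a tree indexed by $\{0,1\}$, and a union is a tree indexed by a join. The subset of $x$ given by a $\Delta_0$-formula $\psi$ is $(0,a,\lambda y.(fy\land\val{\psi(gy)}),g)$.
The numeral $\check m$ has the elements $\check l$ $(l<m)$, and $\check\omega$ has all the numerals as elements, each under the condition ${\sf t}$. All these trees are in $T(v)$ by (U2).

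The second part follows from the clause for bounded quantifiers and the fact that subtrees of trees in $T(w)$ are in $T(w)$.
\eprf

\begin{definition}
{\rm
A \emph{sentence over $v$} carries a finite list of parameters from $T(v)$, and is of one of two kinds.
\begin{enumerate}
\item A \emph{constant} is a formula $A$, which is counted among its own parameters. We put $A^w=A$ for every $w$.
\item A \emph{quantified sentence} is a closed prenex formula of set theory in the parameters, with at least one block of unbounded quantifiers and a $\Delta_0$-matrix.
\end{enumerate}
An \emph{instance} of a quantified sentence is obtained by substituting a tuple $\vec x$ for its first block. When no block is left, the instance is the constant given by the matrix. \emph{An instance keeps all the old parameters and has $\vec x$ as new ones.} The negation of a sentence keeps the parameters too.

A \emph{$\Pi_j$-sentence} has at most $j$ alternating blocks, and begins with $\forall$ if it has exactly $j$. Constants are included.
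For a list $\Gamma$ of sentences, $\sm(\Gamma)$ is $\sm(\vec b)$ for the list $\vec b$ of all its parameters.
An \emph{opening} of $\Gamma$ over $v$ is a list obtained by replacing each sentence that begins with $\forall$ by an instance with a tuple from $T(v)$.
}
\end{definition}

The components of $\varphi^v$ are the formulas $\chi^v$ for the instances $\chi$ of $\varphi$ with tuples from $T(v)$. If $\Gamma$ consists of $\Pi_{k+1}$-sentences, then the negations of the members of any opening are $\Pi_k$-sentences.

\subsection{Reflection rules}

\begin{definition}\label{df:H}
{\rm
Let $\Phi$ be a finite list of $\Pi_j$-sentences over $v$. The rule $\rfl(v,j,E,\Phi)$ infers $\Gamma$ from the \emph{left premises}
\[
\Gamma,\varphi^v\qquad(\varphi\in\Phi)
\]
and the \emph{right premises}
\[
\Gamma,\lnot H(w,E),\lnot\Phi^w\qquad(w\in v,\ w\Vdash E\sqcap\sm(\Phi)),
\]
where $\lnot\Phi^w$ is the list of the formulas $\lnot(\varphi^w)$.
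$\R(v,D)$ consists of the rules $\rfl(v,j,E,\Phi)$ for all claims $\dm jE$ of $D$ at $v$ and all such $\Phi$. The \emph{hypothesis} of $D$ at $v$ is
\[
H(v,D)=\textstyle\bigwedge_{r\in\R(v,D)}\Ax(r).
\]
}
\end{definition}

The operation $H$ is given by the recursion theorem. We do not yet know that its values are well-founded trees. This is part of the next definition.

\begin{definition}\label{df:sound}
{\rm
Let $v\Vdash D$. The pair $(v,D)$ is \emph{good} if
\begin{description}
\item[(i)] $H(v,D)\in T(u)$ for every universe $u\ni v$, including $U$;
\item[(ii)] $\vdash\Gamma,\lnot H(v,D)$ implies $\vdash\Gamma$, for every sequent $\Gamma\subset T(v)$.
\end{description}
By recursion on $j$, we call $\dm jE$ \emph{sound at $u$} if
\begin{description}
\item[(a)] $(w,E)$ is good for every $w\in u$ with $w\Vdash E$;
\item[(b)] in case $j>1$, $\dm{j-1}(E\sqcap Q)$ is sound at $v$ whenever $v\subset u$ and $v\Vdash^*_{j-1}Q$.
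\end{description}
Here $v\Vdash^*_kQ$ means that $v\Vdash_kQ$ and that all claims of $Q$ at $v$ are sound at $v$. These claims have levels at most $k$, so the recursion is legitimate. We write $\Vdash^*$ for $\Vdash^*_N$.

$\R_k(u)$ consists of the rules $\rfl(u,j,E,\Phi)$ with $j\le k$ and $u\Vdash^*\dm jE$, each taken together with a witness of soundness.
}
\end{definition}

For each $j\le N$, the statement that an object witnesses soundness is elementary in $U$, finitely many joins over subclasses of $U$, and the class of derivations without rules. Hence $\R_k(u)$ is a class.

\begin{proposition}\label{prp:sound}
\begin{enumerate}
\item\label{prp:sound1} If $u\Vdash^*D$, $v\subset u$ and $v\Vdash D$, then $v\Vdash^*D$.
\item\label{prp:sound2} If $u\Vdash^*\dm{k+1}E$ and $u\Vdash^*_kQ$, then $u\Vdash^*_k\dm k(E\sqcap Q)$.
\item\label{prp:sound3} If $v\Vdash^*D$, then $(v,D)$ satisfies {\rm(i)}, and $\R(v,D)\vdash\Gamma$ iff $\vdash\Gamma,\lnot H(v,D)$.
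\end{enumerate}
\end{proposition}
\bprf
For the first part, claims at $v$ are claims at $u$, and conditions (a) and (b) pass from $u$ to $v$. The second is (R2) together with (b).

For the third let $v\in u$, so that $v\subset u$. The index classes occurring in Definition \ref{df:H} are in $u$ by (U2). The formulas $\varphi^v$ and $\varphi^w$ are in $T(u)$. The formulas $H(w,E)$ are in $T(v)\subset T(u)$ by (a). Hence $H(v,D)\in T(u)$. The equivalence is Lemma \ref{lem:logic}.\ref{lem:logic5}.
\eprf

\section{Lowering and eliminating reflection rules}\label{sec:elim}

The first lemma removes the rules of the highest level. The degree $P$ plays the part of the resolvent class in \cite[Lemma 5.1]{Arai}, and is read off from the derivation itself.

\begin{lemma}[Lowering]\label{lem:lower}
Let $1\le k<N$, and let $\Gamma$ be a list of $\Pi_{k+1}$-sentences over $u$ with $\R_{k+1}(u)\vdash\Gamma^u$. Then there is a $P$ with $u\Vdash^*_kP$ such that for every $v\subset u$ with $v\Vdash P$, the list $\Gamma$ is over $v$ and
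\[
\R(v,P)\vdash\Gamma^v .
\]
\end{lemma}
\bprf
By induction on the derivation. Every premise of the last inference is again the interpretation at $u$ of a list of $\Pi_{k+1}$-sentences over $u$. For the right premises of a reflection rule, we regard the new formulas as constants. They lie in $T(u)$ by (a).

In each case we give a degree $P'$ and put $P=\sm(\Gamma)\sqcap P'$. That $u\Vdash^*_kP$ will follow from IH, (D1), (D3) and Proposition \ref{prp:derived}, except for one point in {\bf Case 5}.
Let $v\subset u$ and $v\Vdash P$. Then $\Gamma$ is over $v$. By Proposition \ref{prp:sound}, $v\Vdash^*P$ and the rules in $\R(v,P)$ are well formed. If $P_0$ is one of the conjuncts of $P$ at $v$, then each rule in $\R(v,P_0)$ is in $\R(v,P)$, by prefixing its path.

\case1 The last inference is a $(\bigwedge)$ for a constant $A$ with index class $a$.
Then $a\in u$. IH gives $P_y$ for the premise $\Gamma,A_y$. Let $P'=\all(a,\lambda y.P_y)$. We have $v\Vdash P_y$ for all $y\in a$, and the same inference yields $\Gamma^v$.

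\case2 The last inference is a $(\bigwedge)$ for a quantified sentence.
IH gives $P_{\vec x}$ for each tuple $\vec x\in T(u)$. Let $P'=\triangle_{\vec x}P_{\vec x}$. For $\vec x\in T(v)$ we have $v\Vdash P_{\vec x}$. These are the premises needed for a $(\bigwedge)$ at $v$.

\case3 The last inference is a $(\bigvee)$.
Let $P'$ be the degree that IH gives for the premise. If the principal sentence is quantified, the chosen tuple is among the parameters of the premise, and so lies in $T(v)$. The same inference yields $\Gamma^v$.

\medskip
In the remaining cases the last inference is $\rfl(u,j,E,\Phi)$. Let $E'=E\sqcap\sm(\Phi)$. IH gives degrees $P_\varphi$ for the left premises, and $P_w$ for the right premises, where $w\in u$ and $w\Vdash E'$. Let $Q$ be the finite conjunction of $\sm(\Phi)$ and the $P_\varphi$. Then $u\Vdash^*_kQ$.

\case4 $j\le k$.
Let $P'=\dm jE\sqcap Q\sqcap\triangle_{w\Vdash E'}P_w$. Then $\Phi$ is over $v$, and $\rfl(v,j,E,\Phi)$ is in $\R(v,P)$. Its left premises come from $v\Vdash P_\varphi$. Its right premises come from $v\Vdash P_w$, which holds for all $w\in v$ with $w\Vdash E'$.

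\case5 $j=k+1$.
Let
\[
P'=\dm k(E\sqcap Q)\sqcap\triangle_{w\Vdash E'}P_w .
\]
Here $u\Vdash^*_k\dm k(E\sqcap Q)$ holds by Proposition \ref{prp:sound}.\ref{prp:sound2}.

By several $(\bigwedge)$'s it suffices to derive $\Gamma^v,\Gamma_0^v$ for an arbitrary opening $\Gamma_0$ of $\Gamma$ over $v$. Let $\Psi$ be the list of negations of the members of $\Gamma_0$. These are $\Pi_k$-sentences over $v$. We apply the rule $\rfl(v,k,E\sqcap Q,\Psi)$, which is in $\R(v,P)$. Its left premises are derivable by Tautology.

For the right premises let $w\in v$ with $w\Vdash(E\sqcap Q)\sqcap\sm(\Psi)$, and write $H=H(w,E\sqcap Q)$. By Cut it is enough to derive
\begin{equation}\label{eq:goal}
\Gamma^v,\ \lnot H,\ \Gamma_0^w .
\end{equation}
We have $w\subset u$ and $w\Vdash P_\varphi$. So IH gives $\R(w,P_\varphi)\vdash\Gamma^w,\varphi^w$ for each $\varphi\in\Phi$. Also $w\Vdash^*P_\varphi$ by Proposition \ref{prp:sound}.\ref{prp:sound1}, and $H$ is a formula by (a). Every component of $H(w,P_\varphi)$ is a component of $H$. Hence Proposition \ref{prp:sound}.\ref{prp:sound3} gives $\vdash\lnot H,\Gamma^w,\varphi^w$.
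The tuples used in the opening are parameters of $\Psi$, so they lie in $T(w)$. By Inversion,
\begin{equation}\label{eq:left}
\vdash\lnot H,\ \Gamma_0^w,\ \varphi^w\qquad(\varphi\in\Phi).
\end{equation}
On the other hand $w\Vdash E'$, so $v\Vdash P_w$, and IH gives
\begin{equation}\label{eq:right}
\R(v,P)\vdash\Gamma^v,\ \lnot H(w,E),\ \lnot\Phi^w .
\end{equation}
Every component of $H(w,E)$ is also a component of $H$, so $\vdash\lnot H,H(w,E)$. Cutting this and (\ref{eq:left}) against (\ref{eq:right}) yields (\ref{eq:goal}).
\eprf

The next lemma is the only place where subuniverses are chosen and their hypotheses discharged.

\begin{lemma}[Elimination]\label{lem:elim}
Let $\Gamma$ be a list of $\Pi_1$-sentences over $u$ with $\R_1(u)\vdash\Gamma^u$. Then $\vdash\Gamma_0$ for every opening $\Gamma_0$ of $\Gamma$ over $u$.
\end{lemma}
\bprf
By induction on the derivation. Note that $\Gamma_0$ consists of constants.

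\case1 The last inference is a $(\bigwedge)$ or $(\bigvee)$ for a constant.
Apply IH and the same inference.

\case2 The last inference is a $(\bigwedge)$ for a quantified sentence.
Apply IH to the premise for the tuple used in $\Gamma_0$, and then Weakening.

\case3 The last inference is $\rfl(u,1,E,\Phi)$.
Let $z$ be the support of all parameters of $\Gamma_0$ and $\Phi$, and let $w=\sub(E,z)$. By (R1) we have $w\in u$, $w\Vdash E\sqcap\sm(\Phi)$ and $\Gamma_0\subset T(w)$. IH for the right premise at $w$ gives
\[
\vdash\Gamma_0,\ \lnot H(w,E),\ \lnot\Phi^w .
\]
Let $\varphi\in\Phi$. If $\varphi$ is a constant, IH for the left premise gives $\vdash\Gamma_0,\varphi^w$. Otherwise it gives $\vdash\Gamma_0,\chi$ for every instance $\chi$ of $\varphi$ with a tuple from $T(w)$, and a $(\bigwedge)$ gives $\vdash\Gamma_0,\varphi^w$.
By Cut we obtain $\vdash\Gamma_0,\lnot H(w,E)$. The pair $(w,E)$ is good by (a), and $\Gamma_0\subset T(w)$. Hence $\vdash\Gamma_0$.
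\eprf

\begin{lemma}\label{lem:good}
If $u\Vdash^*D$, then $(u,D)$ is good.
\end{lemma}
\bprf
Condition (i) is in Proposition \ref{prp:sound}.\ref{prp:sound3}. Suppose $\vdash\Gamma,\lnot H(u,D)$ with $\Gamma\subset T(u)$. Then $\R(u,D)\vdash\Gamma$, and so $\R_N(u)\vdash\Gamma$.

Regard $\Gamma$ as a list of constants. If $\R_{k+1}(u)\vdash\Gamma$, then Lemma \ref{lem:lower} with $v=u$ gives $\R(u,P)\vdash\Gamma$ for some $P$ with $u\Vdash^*_kP$. Hence $\R_k(u)\vdash\Gamma$. After $N-1$ steps Lemma \ref{lem:elim} gives $\vdash\Gamma$.
\eprf

So far soundness has only been assumed. We now establish it.

\begin{lemma}\label{lem:top}
If $u\Vdash\dm N\top$, then $(u,\dm N\top)$ is good.
\end{lemma}
\bprf
Call $E$ \emph{safe at $u$} if $w\Vdash E$ implies $w\Vdash^*E$ for all $w\subset u$. We show by metainduction on $j\le N$ that, for all $u$ and $E$, if $E$ is safe at $u$ then $\dm jE$ is sound at $u$.

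Condition (a) follows from (U3) and Lemma \ref{lem:good}. For (b) let $v\subset u$ and $v\Vdash^*_{j-1}Q$. By Proposition \ref{prp:sound}.\ref{prp:sound1}, $Q$ is safe at $v$. So is $E$, and hence so is $E\sqcap Q$. By IH, $\dm{j-1}(E\sqcap Q)$ is sound at $v$.

Now $\top$ has no claims, so it is safe at $u$. Thus $u\Vdash^*\dm N\top$, and Lemma \ref{lem:good} applies.
\eprf

Let $\psi(X)$ be an arithmetical formula with a set variable $X$, and let $(X_m)_{m\in\mathbb N}$ be formulas in $T(K_0)$. We obtain $\psi^\circ\in T(K_0)$ by replacing number quantifiers by $\bigwedge$ and $\bigvee$ over $\mathbb N$, primitive recursive equations by ${\sf t}$ or ${\sf f}$ according to their truth, and $m\in X$ by $X_m$.

\begin{lemma}[Embedding]\label{lem:embed}
If $\SN^n$ proves $\forall X\subset\omega\,\psi(X)$, then $\vdash\psi^\circ$.
\end{lemma}
\bprf
For $i\le n$ let $H_i=H(K_i,\dm N\top)$. By (K) and Lemma \ref{lem:top}, each pair $(K_i,\dm N\top)$ is good.

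For a $\Pi_N$-sentence $\varphi$ over $K_i$, the formula $\Ax(\rfl(K_i,N,\top,\varphi))$ is a component of $H_i$. It implies $\varphi^{K_i}\to\bigvee_w\varphi^w$, where $w$ ranges over the universes in $K_i$ such that $T(w)$ contains the parameters. By Lemma \ref{lem:bv} this implies the reflection axiom for $\varphi$, interpreted at $K_i$. Since $\Delta_0$-Collection follows from reflection, we get $\vdash\lnot H_i,\chi^{K_i}$ for every theorem $\chi$ of $\KP\Pi_N$.

In particular, from $H_0,\ldots,H_{n-1}$ it is derivable that $V_{K_0}\in\cdots\in V_{K_{n-1}}$ are transitive models of $\tau$. By Proposition \ref{prp:RA}.\ref{prp:RA2}, every theorem of $\SN^n$, interpreted at $K_n$, is derivable from $H_0,\ldots,H_n$.

Substitute for $X$ the tree $(0,\mathbb N,\lambda m.X_m,\lambda m.\check m)$. The elements of $\check\omega$ are the numerals, and $\KP\omega$ decides each closed primitive recursive equation correctly. By induction on $\psi$, the interpretation of $\psi(X)$ is therefore equivalent to $\psi^\circ$ under $H_n$. Thus
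\[
\vdash\psi^\circ,\ \lnot H_0,\ \ldots,\ \lnot H_n .
\]
By (i), all these formulas but the last are in $T(K_n)$, and so (ii) removes $\lnot H_n$. In the same way we remove $\lnot H_{n-1},\ldots,\lnot H_0$.
\eprf

\noindent{\bf Proof} of Theorem \ref{thm:dummy-none}\unskip\ignorespaces
\iffalse\fi
\end{document}
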